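\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage, hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ovl}{\overline}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{Degree Growth of Skew Pentagram Maps on Closed Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A skew pentagram map replaces each vertex of a polygon by the intersection point of two diagonals. Weinreich proved that the dynamical degree takes its largest possible value $4$ for one congruence class of these maps, on infinite polygons and on closed $n$-gons with $8\mid n$. We prove this for every map whose two diagonals have different lengths, on closed $n$-gons for every $n$ at least $14$ times the width of the rule. In fact the map contracts no hypersurface. This determines the dynamical degree of all skew pentagram maps on $n$-gons when $n$ is a large prime. Under a coprimality condition, we also show that the map on the full moduli space preserves no fibration, foliation, or Poisson structure.
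\end{abstract}
\maketitle

\section{Introduction}

\begin{defn}[\cite{KS,W}]
A \emph{closed $n$-gon} is a point of $\cX=(\PP^2_\C)^{\Z/n\Z}$. For integers $a,b,c,d$ that are distinct modulo $n$, the \emph{skew pentagram map} $T=T^{(n)}_{a,b,c,d}:\cX\dashrightarrow\cX$ sends $v$ to the polygon with vertices
\[
w_i=\ovl{v_{i+a}v_{i+b}}\cap\ovl{v_{i+c}v_{i+d}}.
\]
The parameters are \emph{equal-length} if $|b-a|=|d-c|$, and \emph{truly skew} otherwise. Their \emph{width} is $\omega=\max(a,b,c,d)-\min(a,b,c,d)$. When $T$ is dominant, $\bar T$ denotes the induced map on the moduli space $\mathcal C_n$ of $n$-gons up to $\PGL_3$, which has dimension $2n-8$.
\end{defn}

The parameters $(0,2,1,3)$ give Schwartz's pentagram map \cite{Sch}, which is integrable on closed polygons \cite{OST,Sol}. Khesin-Soloviev \cite{KS} observed very fast height growth for several truly skew maps and took it as evidence of non-integrability.

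Let $\deg T^m$ be the total degree of the formula for one vertex of $T^m(v)$ in lowest terms. The \emph{dynamical degree} is $\lambda_1(T)=\lim(\deg T^m)^{1/m}$, and it is at most $4$. The same definition applies to the map $T_{a,b,c,d}$ on infinite polygons. Weinreich \cite[Theorem 1.3]{W} proved that $\lambda_1(T_{a,b,c,d})=1$ for equal-length parameters, and that $\lambda_1(T_{a,b,c,d})=4$ when $(a,b,c,d)\equiv(0,2,1,4)\pmod 8$. His lower bound comes from a surface of symmetric octagons, so it also applies to closed $n$-gons when $8\mid n$.

A lower bound on closed polygons implies one on infinite polygons. The converse fails, since imposing periodicity can create common factors. Our main result excludes such factors for all truly skew parameters and all large $n$. The \emph{degree} of a rational function on $\cX$ is the total degree of its numerator in lowest terms.

\begin{thm}\label{thm_main}
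Let $a,b,c,d$ be truly skew parameters of width $\omega$, and let $n\ge14\omega$. Then $T=T^{(n)}_{a,b,c,d}$ is dominant and contracts no hypersurface of $\cX$. Consequently:
\begin{enumerate}
\item $\deg T^m=4^m$ for all $m$, and $\lambda_1(T)=\lambda_1(\bar T)=4$;
\item $\deg(\phi\circ T^m)=4^m\deg\phi$ for every nonzero rational function $\phi$ on $\cX$.
\end{enumerate}
\end{thm}

By (2), no iterate of $T$ has a nonconstant rational first integral. The infinite-polygon statement of \cite[Conjecture 1.5]{W} follows from (1). The theorem also extends the height estimate of \cite[Corollary 1.4]{W}.

\begin{cor}\label{cor_height}
In the setting of Theorem \ref{thm_main}, for every $\varepsilon>0$, a Zariski dense set of $v\in\cX(\bar\Q)$ satisfies $\lim h(T^m(v))^{1/m}\ge4-\varepsilon$, where $h$ is the logarithmic height.
\end{cor}

Relabeling the vertices gives a statement in which the width does not appear.

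\begin{cor}\label{cor_uniform}
Let $N=28^3$, and let $a,b,c,d$ be distinct modulo $n$.
\begin{enumerate}
\item If the six differences of $a,b,c,d$ and the two numbers $(b-a)\pm(d-c)$ all have order greater than $N$ in $\Z/n\Z$, then $T$ is iterable and $\lambda_1(T)=4$. This covers all but a proportion $O(1/n)$ of the parameters.
\item If $n>N$ is prime, then $T$ is dominant, and
\[
\lambda_1(T)=\begin{cases}1&\text{if }b-a\equiv\pm(d-c)\pmod n,\\4&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{cor}

The bound on $n$ in Theorem \ref{thm_main} is optimal up to the constant. Indeed, take $(a,b,c,d)=(0,\omega,1,2)$ and $n=2\omega$. Both $w_i$ and $w_{i+\omega}$ lie on $\ovl{v_iv_{i+\omega}}$, so the formula for $T^2$ has a common factor and (1) fails. We have not settled the remaining small cases.

\begin{question}
Is $\lambda_1(T)=4$ whenever $\pm(b-a)$ and $\pm(d-c)$ are four distinct residues modulo $n$?
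\end{question}

Weinreich also showed that his surface of octagons carries no invariant fibration \cite[Theorem 1.6]{W}. We prove a stronger statement on the whole moduli space.

\begin{thm}\label{thm_no_fib}
In the setting of Theorem \ref{thm_main}, suppose that $\gcd(b-a,d-c,n)=1$. Then no iterate of $\bar T$ preserves a distribution on $\mathcal C_n$ of rank strictly between $0$ and $2n-8$. In particular, no iterate preserves a nontrivial rational fibration or foliation. Nor does any iterate preserve a nonzero rational volume form or Poisson structure.
\end{thm}

The proofs rest on a description of the critical locus of $T$. We expand the Jacobian as a sum over the Eulerian orientations of a circulant graph, in the manner of the White-Whiteley expansion for bar frameworks \cite{WW}. We then degenerate the polygon until only the orientations that differ along a short cycle survive. This shows that the components of the critical locus are shifts of one another, and that one of them is a fold.

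The passage from contracted hypersurfaces to degree growth is the usual criterion for algebraic stability \cite{Sib}, used for polygon maps in \cite{KR,W}. Comparing the degree of a foliation with that of its pullback is a familiar tool on surfaces \cite{FP,KPR}. In higher dimension we combine it with Wilson's theorem on sliding puzzles \cite{Wil}.

\subsection*{Outline}
Section 2 contains reductions. In Section 3, we compute the Jacobian and its degenerations. In Section 4, we prove dominance. In Section 5, we factor the Jacobian. In Section 6, we prove Theorem \ref{thm_main} and its corollaries. In Section 7, we prove Theorem \ref{thm_no_fib}.

\section{Preliminaries}

\subsection{Contracted hypersurfaces}
We represent vertices by vectors $v_i=(X_i,Y_i,Z_i)$. An irreducible hypersurface is \emph{contracted} if its image has codimension at least $2$.

\begin{lemma}\label{lem_stable}
If $T$ is dominant and contracts no hypersurface, then (1) and (2) of Theorem \ref{thm_main} hold.
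\end{lemma}

\begin{proof}
We have $w_i=(v_{i+a}\times v_{i+b})\times(v_{i+c}\times v_{i+d})$, which has degree $4$ and no common factor \cite[Lemma 5.1]{W}. Substitute $w$ into a family of multihomogeneous polynomials with no common factor. A common prime factor of the results would define a contracted hypersurface, so there is none. Induction gives (2) and $\deg T^m=4^m$.

Normalizing four vertices gives a quotient map $\pi:\cX\dashrightarrow(\PP^2)^{n-4}$ with a section $\iota$. The formula $\bar T^m=\pi\circ T^m\circ\iota$ gives $\lambda_1(\bar T)\le4$. Applying (2) to $\phi\circ\pi$, for nonconstant $\phi$, gives $\lambda_1(\bar T)\ge4$.
\end{proof}

\subsection{Normal form}
Our theorems are unaffected by renaming the parameters or reversing the indices. They are also unaffected by composing with a shift, since this does not change $T^n$. So we assume
\[
(a,b,c,d)=(-r,\,p-r,\,0,\,q),\qquad p>q>0,\quad r>0.
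\]
Then $r\ne p$, $r+q\ne p$, and $\omega=\max(p,r+q)$. We call the parameters \emph{nested} if $r+q<p$.

Let $k=\gcd(p,q,r)$. After relabeling, $T$ is the $\gcd(k,n)$-th Cartesian power of the map with parameters divided by $k$, acting on polygons with $n/\gcd(k,n)\ge14\omega/k$ vertices. Dominance and the absence of contracted hypersurfaces pass to Cartesian powers. In Theorem \ref{thm_no_fib} there is only one factor. So we also assume $\gcd(p,q,r)=1$. We put
\[
\gamma=\gcd(p,q),\qquad s=\min(p,r),\qquad \ell=\max(p,q+s)\le\min(\omega,p+q).
\]

\section{The Jacobian}

\subsection{Eulerian orientations}
Let $G$ be the graph on $\Z/n\Z$ with \emph{long edges} $\{j,j+p\}$ and \emph{short edges} $\{i,i+q\}$. The edges $\{j,j+p\}$ and $\{j+r,j+r+q\}$, which define $w_{j+r}$, are \emph{partners}. In local formulas we lift indices to $\Z$.

We will need a deformation of $T$. Attach to each \emph{step} $(i,i+1)$ a diagonal $3\times3$ matrix $g_i$, periodically in $i$, and put $g_{ij}=g_i\cdots g_{j-1}$ for $i\le j$. Define the \emph{bracket}
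\[
[i,j,k]=\det(g_{hi}v_i,\;g_{hj}v_j,\;g_{hk}v_k),\qquad h=\min(i,j,k).
\]
The following brackets get names:
\begin{gather*}
\kappa_j=[j,j+p,j+p+q],\\
\alpha_j=[j,j+r,j+r+q],\qquad \alpha_j'=[j+p,j+r,j+r+q],\\
\beta_j=[j,j+p,j+r+q],\qquad \beta_j'=[j,j+p,j+r].
\end{gather*}
Define $T_g:v\mapsto w$ by
\begin{equation}\label{eq_Tg}
w_{j+r}=\beta_j'\,g_{j+r,j+r+q}v_{j+r+q}-\beta_j\,v_{j+r}.
\end{equation}
If all $g_i$ are the identity, this is $T$. The fiber over $w$ is cut out by one equation for each edge:
\begin{equation}\label{eq_fiber}
\det(v_j,\;g_{j,j+p}v_{j+p},\;g_{j,j+r}w_{j+r})=0,\qquad \det(v_i,\;g_{i,i+q}v_{i+q},\;w_i)=0.
\end{equation}
Let $\Omega_i=X_i\,dY_i\wedge dZ_i+Y_i\,dZ_i\wedge dX_i+Z_i\,dX_i\wedge dY_i$. The \emph{Jacobian} $J_g$ is the polynomial defined by $T_g^*\bigwedge\Omega_i=J_g\bigwedge\Omega_i$. We write $J$ for the Jacobian of $T$. It is shift-invariant and has degree $9$ in each vertex.

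An orientation $O$ of $G$ is \emph{Eulerian} if every vertex has two in-neighbors. To each vertex $i$ we \emph{attach} three brackets. One is the \emph{corner bracket} of $i$ and its two in-neighbors. The other two are, for each edge into $i$, the bracket of the tail of that edge and the two ends of its partner. Let $M(O)$ be the product of all attached brackets. Let
\[
D(O)=\prod_{j+p\to j}\det g_{j,j+s}\ \cdot\prod_{i-p\to i\leftarrow i-q}\det g_{i-q,i}.
\]

\begin{lemma}\label{lem_jac}
We have $J_g=\sum_O\pm D(O)M(O)$, summed over the Eulerian orientations of $G$.
\end{lemma}

\begin{proof}
Both sides are polynomial in $g$, so assume the $g_i$ are invertible. For an edge $e=\{i,j\}$ with $i<j$, let $L_e=\det(v_i,g_{ij}v_j,\cdot)$. It is applied to a vector with index $k\ge i$ after multiplying that vector by $g_{ik}$. Let $e$ and $e'$ be the long and short edges defining $w=w_{j+r}$. Then $w$ is the cross product of $L_e$ and $L_{e'}$ up to sign, so $T_g^*\Omega_{j+r}=\pm L_e(dw)\wedge L_{e'}(dw)$.

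The linear relation among four vectors in $\C^3$ gives
\[
g_{j,j+r}w=\det(g_{j,j+s})\,\alpha'_jv_j-\alpha_j\,g_{j,j+p}v_{j+p}.
\]
Differentiating this and \eqref{eq_Tg}, we get
\begin{equation}\label{eq_rows}
\begin{aligned}
L_e(dw)&=\det(g_{j,j+s})\,\alpha_j'\,L_e(dv_j)-\alpha_j\,L_e(dv_{j+p}),\\
L_{e'}(dw)&=\beta_j'\,L_{e'}(dv_{j+r+q})-\beta_j\,L_{e'}(dv_{j+r}).
\end{aligned}
\end{equation}
Expand the wedge product of these $2n$ forms, and direct each edge toward the end whose differential is chosen. Only Eulerian orientations contribute. If $e$ and $f$ join $i$ to $j$ and $k$, then $L_e(dv_i)\wedge L_f(dv_i)=\pm[i,j,k]\,\Omega_i$. There is an extra factor $\det g_{i-q,i}$ when $j,k<i$.
\end{proof}

The \emph{standard orientation} $O_0$ has edges $j\to j+p$ and $i+q\to i$. It satisfies $D(O_0)=1$ and $M(O_0)=\pm\prod_j\kappa_j\alpha_j\beta_j$. Any other Eulerian orientation arises from $O_0$ by reversing a union of edge-disjoint directed cycles.

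\subsection{Degenerations}
Label some steps with $X$, $Y$ or $Z$, using every label. Labeled steps are \emph{cut}, and the others are \emph{open}. At an open step let $g_i$ be the identity. At a cut step let $g_i$ multiply the named coordinate by $\epsilon^{\nu_i}$, where the positive integers $\nu_i$ have the same sum for each of the three labels.

For $\epsilon\ne0$ the matrix $g_{i,i+n}$ is scalar, so $v_i\mapsto g_{0i}v_i$ is an automorphism of $\cX$ conjugating $T_g$ to $T$. Thus if $J_g$ is nonzero at $\epsilon=0$, its value there is the initial form of $J$ for a weighting of the coordinates. Initial forms are multiplicative and preserve the degree in each vertex.

From now on $\epsilon=0$. Only the \emph{admissible} orientations then contribute to Lemma \ref{lem_jac}. These are the Eulerian orientations such that:
\begin{enumerate}
\item[(A1)] if $j+p\to j$, then all steps between $j$ and $j+s$ are open;
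\item[(A2)] if $i-p\to i\leftarrow i-q$, then all steps between $i-q$ and $i$ are open.
\end{enumerate}
A step is \emph{frozen} if every edge passing over it is standard in every admissible orientation.

\begin{lemma}\label{lem_frozen}
The last of $p$ consecutive cut steps is frozen. If $r>p$, every cut step is frozen.
\end{lemma}

\begin{proof}
In both cases the long edges over the step are standard by (A1). If $\{i-q,i\}$ passes over the step, then so does $\{i-p,i\}$. Hence $\{i-q,i\}$ is standard by (A2).
\end{proof}

Suppose the vertices are partitioned into sets $I$, and every edge between two parts is standard in every admissible orientation. For each such edge, delete the tail term in \eqref{eq_rows}. This does not change the determinant, and it makes the matrix block diagonal. Therefore
\begin{equation}\label{eq_blocks}
J_g=\pm\prod_I J_I .
\end{equation}
Here $J_I$ is the signed sum, over admissible orientations reversing only edges within $I$, of the product of the brackets attached to $I$.

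\section{Dominance}\label{sect_dom}

We now fix the labels, using $n\ge14\omega$. Let $W=[1,5\omega]$.
\begin{itemize}
\item The steps between $1-2\omega$ and $1$, and between $5\omega$ and $7\omega$, are cut with label $Z$.
\item Among the steps within $W$, a chosen set $S$ is open, and the rest have label $Z$.
\item After the vertex $7\omega$ come $\omega$ open steps, $p$ steps labeled $X$, $\omega$ open steps, and $p$ steps labeled $Y$.
\item The remaining steps are open. There are at least $\omega$ of them.
\end{itemize}
Write $T^S$ and $J^S$ for the resulting map and its Jacobian. The notation $S=[j,t]$ means that $S$ consists of the steps between $j$ and $t$.

By Lemma \ref{lem_frozen}, the steps $(-\omega,1-\omega)$ and $(6\omega,6\omega+1)$, the last $X$-step, and the last $Y$-step are frozen. They divide the vertices into four arcs, to which \eqref{eq_blocks} applies. We call $[1-\omega,6\omega]$ the \emph{main arc}.

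A bracket attached to $i$ involves only vertices within distance $\omega$ of $i$. So the other three arcs contribute a factor $K$ that involves no vertex of $W$. Moreover, the $\omega$-neighborhood of each arc misses at least one label. For the main arc it misses $Y$.

\begin{lemma}\label{lem_lead}
Let $I$ be one of the four arcs, and permute the coordinates so that its $\omega$-neighborhood misses $Y$. Order monomials in the $Y_k$ lexicographically, with larger indices dominating. Then exactly one term of $J_I$ contains the leading monomial. Its leading part is a product of nonzero factors
\begin{equation}\label{eq_minor}
Y_k\cdot\det\bigl(v_i,\;g_{ij}v_j,\;(0,1,0)\bigr),\qquad i<j<k,\quad j-i\le\omega.
\end{equation}
\end{lemma}

\begin{proof}
The leading part of a bracket $[i,j,k]$ with $i<j<k$ is \eqref{eq_minor}. It is nonzero because $j-i\le\omega$, so at most one label occurs between $i$ and $j$. Hence the exponent of $Y_k$ in the leading monomial of a term is the number of its brackets with largest index $k$.

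Let $O$ and $O'$ be distinct admissible orientations that differ only within $I$. Let $i$ be the largest endpoint of an edge on which they differ. Both are Eulerian, so we may assume that $O$ contains $i-q\to i\to i-p$ and $O'$ contains $i-p\to i\to i-q$. The exponents of $Y_k$ agree for $k>i$. Apart from contributions common to both orientations, the exponent of $Y_i$ is as follows.

For $O$, the corner bracket at $i-p$ contributes $1$. The bracket of the edge $i\to i-p$ contributes $1$ exactly when the parameters are nested. For $O'$, the corner bracket at $i-q$ contributes $1$ unless $i-q+p\to i-q$. The bracket of the edge $i\to i-q$ contributes $1$ exactly when the parameters are not nested.

In the nested case we compare $2$ with a number at most $1$, so all terms have different leading monomials. In the other case take $O'=O_0$, which does contain $i-p\to i\to i-q$. We compare $1$ with $2$, so $O_0$ dominates every other term.
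\end{proof}

\begin{prop}\label{prop_dom}
For every $S$ we have $J^S\ne0$. Hence $J^S$ is an initial form of $J$, and $T$ is dominant.
\end{prop}

\begin{proof}
Combine \eqref{eq_blocks} and Lemma \ref{lem_lead}.
\end{proof}

\section{The critical locus}

In this section we prove the following.

\begin{prop}\label{prop_irred}
The polynomial $J$ is squarefree, and the shift permutes its irreducible factors transitively. If $\gcd(p,q,n)=1$, then $J$ is irreducible.
\end{prop}

\subsection{Limits of factors}
Put $u_i=(X_i,Y_i)$, $\br{i,j}=X_iY_j-Y_iX_j$, and $P=(0,0,1)$. On the main arc, a bracket $[i,j,k]$ with $i<j<k$ equals $\pm Z_i\br{j,k}$ if there is a cut between $i$ and $j$. Otherwise it is irreducible and involves all three vertices.

Divide the main arc into \emph{sheets}, its residue classes modulo $\gamma$. No edge within the arc joins different sheets, so
\[
J^S=\pm K\prod_{k\in\Z/\gamma\Z}J_k^S .
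\]
Let $J_k=J_k^W$. It is homogeneous in the \emph{$Z$-variables} $Z_1,\dots,Z_{5\omega}$. We regard all other coordinates as coefficients.

Giving the step $(i,i+1)$ the matrix $\operatorname{diag}(1,1,\epsilon)$ has the same effect on $J_k$, up to a power of $\epsilon$, as multiplying $Z_{i+1},\dots,Z_{5\omega}$ by $\epsilon$. When $S$ is empty, only $O_0$ is admissible on the main arc. It follows that
\begin{equation}\label{eq_shape}
J_k=\Phi(t_1,\dots,t_{5\omega-1})\prod_{j\in W}Z_j^{e_j},\qquad t_i=Z_{i+1}/Z_i,
\end{equation}
where $\Phi$ is a polynomial with nonzero constant term. We obtain $J_k^S$ by setting $t_i=0$ for each cut step $(i,i+1)$.

Every factor $H$ of any $J_k^S$ inherits the shape \eqref{eq_shape}. This defines its exponents $e_j(H)$ and its \emph{limit} $H^{S'}$ on any $S'\subset S$. Limits are multiplicative and preserve the exponents. If the step $(j-1,j)$ is cut, then $e_j(H)$ is the degree of $H^{S'}$ in $Z_j$.

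The brackets of $O_0$ with smallest index $j$ are $\kappa_j$ and $\alpha_j$, attached to $j+p$, and $\beta_j$, attached to $j+r$. So $e_j(J_k)$ receives $2$ if $j\equiv k$, and $1$ if $j+r\equiv k\pmod\gamma$.

The next lemmas are stated for intervals starting at $1$. They apply equally to any translate contained in $W$.

\subsection{One open cycle}
The edges of $O_0$ within $[1,p+q]$ send $i$ to $i+p$ modulo $p+q$. They form one directed cycle in each sheet. Let $\Gamma_1$ be the cycle through $1$, and let $O_1$ be the result of reversing it. Its long edges start at vertices $i\le q$, and its short edges end at vertices $i\le p$. The corner bracket of $O_1$ at $i\in\Gamma_1$ is
\begin{equation}\label{eq_corners}
\begin{cases}
[i-p,i,i+p]&\text{if }i\le q,\\
[i-p,i-q,i]&\text{if }q<i\le p,\\
[i-q,i,i+q]&\text{if }i>p.
\end{cases}
\end{equation}

\begin{lemma}\label{lem_cycles}
Let $S=[1,\ell+h]$ with $h\ge0$. In an admissible orientation, every reversed edge of the main arc lies in $[1,p+q+h]$. On the sheet of $1$:
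\begin{enumerate}
\item if $h=0$, the admissible orientations are $O_0$ and $O_1$;
\item if $h=\gamma$, the only admissible orientation reversing $\{1,1+p\}$ is $O_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=\ell+h$. By (A1), a reversed long edge starts in $[1,t-s]$. The smallest endpoint of a reversed edge starts such an edge, so it is at least $1$.

Let $x$ be the largest endpoint of a reversed edge. Then the path $x-p\to x\to x-q$ is reversed, so $x\le t-s+p$. By maximality, the long edge out of $x-q$ is not reversed. So the short edge out of $x-q$ is reversed, and the long edge into it is not. Now (A2) at $x-q$ gives $x\le t+q$. The two bounds together say that $x\le p+q+h$.

The orientation $O_1$ satisfies (A1) and (A2), which proves (1). In (2) the only new vertex is $1+p+q$. Using both it and $\{1,1+p\}$ would reverse two edges into $1+p$, whereas only one edge out of $1+p$ is available.
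\end{proof}

We distinguish \emph{case I}, in which $\gamma=1$ and $r<p$, from \emph{case II}, which is everything else. The short edge $\{1+r,1+r+q\}$ belongs to $\Gamma_1$ exactly in case I.

\begin{lemma}\label{lem_B}
Let $S=[1,\ell]$. Then $J_1^S$ has an irreducible factor $B_1$ whose degree in $Z_1$ is $3$ in case I and $2$ in case II. The cofactor is free of $Z_1$, except for a factor $\beta_1$ when $\gamma=1$ and $r>p$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_cycles}, $J_1^S$ is a product of brackets times $1\pm\mu$, where $\mu=M(O_1)/M(O_0)$. Collecting the brackets that contain $v_1$, we find $\mu=\sigma\rho$, where $\sigma$ is free of $v_1$ and
\[
\rho=\frac{\br{1,1+p}\br{1,1+p-r}}{\kappa_1\alpha_1}\cdot
\begin{cases}
\beta_1'/\beta_1&\text{in case I},\\
\br{1,1+r-p}/\br{1,1+r+q-p}&\text{if }\gamma=1,\ p<r<2p,\\
1&\text{otherwise.}
\end{cases}
\]
In the plane of $v_1$, the brackets $\kappa_1,\alpha_1,\beta_1$, and in case I also $\beta_1'$, define distinct lines that miss $P$. Indeed, the triples are distinct, and at most one has a cut between its two smallest indices. If one does, we move its factor $\br{\cdot,\cdot}$ into $\sigma$.

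After cancellation, $\rho$ has degree $2$ or $3$, and its zeros include two lines through $P$. So its zero and polar lines are not concurrent. Since the degree is prime, the pencil of level curves of $\rho$ is not composite. By Bertini's theorem its generic member is absolutely irreducible.

It therefore suffices to find a variable that occurs in $\sigma$ but not in $\rho$. Then $\rho=\mp1/\sigma$ is the generic member, and we take $B_1$ to be its equation. The only $Z$-variables that $\rho$ can involve have indices $1$, $1+p$, $1+r$, $1+r+q$. To detect $Z_i$ in $\mu$, we count the brackets with smallest index $i$, since this gives the exponent of $Z_i$ when all steps are cut. Each pair $\beta_j'/\beta_j$ contributes zero.

\emph{Case II.} Take $i=p+1-\gamma>q$. The numerator of $\mu$ contains $[i,i+q,i+2q]$, while the $\kappa_j$ and $\alpha_j$ in the denominator have $j\le q$. So $Z_i$ occurs in $\mu$. It does not occur in $\rho$, because $1<i<1+p$ and either $r>p$ or $\gamma\nmid r$.

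\emph{Case I, not nested.} Here $p-q<r<p$, so $q,r\ge2$. Take $i=2$. The denominator contains $\kappa_2\alpha_2$. The numerator has at most one corner bracket with smallest index $2$, and no such $\alpha_j'$. So $Z_2$ occurs in $\mu$, and not in $\rho$.

\emph{Case I, nested.} Here $\ell=p$. The vector $u_{2p-r}$ does not occur in $\rho$, and $\beta'_{p-r}/\beta_{p-r}$ depends on it. Its only other possible occurrence in $\mu$ is in the two corner brackets at a vertex $i>p$ with $i+q=2p-r$. These are $\pm Z_{i-q}\br{i,i+q}$ and $\pm Z_{i-p}\br{i,i+q}$, so it cancels there.
\end{proof}

\subsection{Joining the cycles}
Let $B_j$ be the translate of $B_1$ for $S=[j,j+\ell-1]\subset W$. It divides the limit of some irreducible factor $H_j$ of $J_j$. This is the unique irreducible factor of $J_j$ with $e_j\ge2$.

Both of the next two proofs use the following observation. An irreducible polynomial of degree at least $2$ in the $Z$-variables cannot divide a nonzero product of polynomials of degree at most $1$.

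\begin{lemma}\label{lem_link}
We have $H_j=H_{j+\gamma}$ whenever both are defined.
\end{lemma}

\begin{proof}
Take $j=1$ and $S=[1,\ell+\gamma]$. Some irreducible factor $E$ of $H_{1+\gamma}^S$ has a limit divisible by $B_{1+\gamma}$. So $E$ has degree at least $2$ in the $Z$-variables.

Solve $\alpha_1=0$ for $Z_1$ and substitute into $J_1^S$. By Lemma \ref{lem_cycles}(2), only the term of $O_1$ remains. It is nonzero, since its only possible bracket involving $Z_1$ is $\beta_1$ or $\beta_1'$. It is a product of polynomials of degree at most $1$. If $E$ were free of $Z_1$, it would divide this product. Hence $E$ involves $Z_1$.

If $\gamma=1$ and $r>p$, then $\beta_1$ divides every term of $J_1^S$ by Lemma \ref{lem_cycles}, and $E$ divides $J_1^S/\beta_1$. In every case, Lemma \ref{lem_B} now shows that $B_1$ divides the limit of $E$ on $[1,\ell]$. So $e_1(H_{1+\gamma})\ge2$.
\end{proof}

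We may thus index the $H_j$ by $k\in\Z/\gamma\Z$.

\begin{lemma}\label{lem_slots}
We have $e_j(H_k)=e_j(J_k)$ for $1\le j\le3\omega$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_B}, we only need to consider case II with $j+r\equiv k$. Let $S'=[j+r,j+r+\ell-1]$.

If $\gamma>1$, let $S=[j,j+r+\ell-1]$, and let $I$ be the sheet $k$. If $\gamma=1$, then $r>p$. In that case remove the step $(j+p,j+p+1)$ from this $S$, and let $I$ be the part of the main arc to the right of $j+p$. The removed step is frozen by Lemma \ref{lem_frozen}.

In either case $S'\subset S\subset W$, and $J_I$ is a factor of $J_k^S$ whose limit on $S'$ is divisible by $B_{j+r}$. By (A1), the only brackets in $J_I$ that involve $Z_j$ are $\beta_j$ and $\beta_j'$. So
\[
J_I=\beta_jA+\beta_j'A'=E\,C,
\]
where $A,A',C$ are free of $Z_j$, and $E$ is irreducible of degree $1$ in $Z_j$.

There is no cut between $j$ and $j+p$, so $\beta_j$ and $\beta_j'$ have different roots in $Z_j$. Substituting the root of $\beta_j'$ shows that $C$ divides $A$ times a nonzero linear form. The limit of $A$ on $S'$ is a product of brackets, because the cycle through $j+r$ contains the edge $\{j+r,j+r+q\}$. Hence $B_{j+r}$ does not divide $C^{S'}$. It therefore divides $E^{S'}$, and so $E$ divides $H_k^S$.

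If $\gamma>1$, this gives $e_j(H_k)\ge1=e_j(J_k)$. If $\gamma=1$, pass to the limit on $[j,j+p]$. The limit of $H_k$ is divisible by that of $E$, hence by $\beta_j$. It is also divisible by the limit of $B_j$. Up to factors free of $Z_j$, the latter is $B_j$ if $q=1$, and $\kappa_j\alpha_j$ if $q>1$. So it is prime to $\beta_j$, and $e_j(H_k)=3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_irred}]
Call a vertex $i$ \emph{central} if $2\omega<i\le3\omega$. We first show that $C=J_k/H_k$ involves no central vertex.

Let $S=[1,3\omega]$. By Lemma \ref{lem_slots}, $C^S$ is free of $Z_1,\dots,Z_{3\omega}$, so it equals $C^\varnothing$. This is a product of coordinates $Z_j$ and forms $\br{j,j'}$ with $0<j'-j\le\omega$. If it involves a central vertex, then some $\br{j,j'}$ with $\omega<j\le3\omega$ divides $J_k^S$. The leading part of $\br{j,j'}$ in the order of Lemma \ref{lem_lead} is $X_jY_{j'}$. But $X_j$ divides a factor \eqref{eq_minor} only if there is a cut between $j-\omega$ and $j$, and there is none. This proves the claim.

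Consequently $\prod_kH_k$ has degree $9$ in each central vertex. Also $H_k$ has degree at least $5$ in each central vertex $i\equiv k$. Indeed, $i$ occurs in three corner brackets of its own sheet, and twice as a tail. In particular the $H_k$ are distinct.

Each $H_k$ divides the initial form of an irreducible factor of $J$. By shift invariance, for every $i\in\Z/n\Z$ there is an irreducible factor $F_i$ of $J$ of degree at least $5$ in $v_i$. It is unique and simple, because $J$ has degree $9$ in $v_i$. Since $\omega\ge2\gamma$, we have $F_i=F_{i+\gamma}$ for some central $i$, hence for all $i$. The product of the distinct $F_i$ is shift-invariant and has degree $9$ in each central vertex. So it is $J$, up to a constant. If $\gcd(\gamma,n)=1$, all the $F_i$ coincide.
\end{proof}

\section{The dynamical degree}

It remains to find one critical point that is isolated in its fiber. We first do this in a degeneration.

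\begin{lemma}\label{lem_fold}
Let $S=[1,\ell]$, and let $v^*$ be a general point of $\{B_1=0\}$. Then $T^S$ is defined at $v^*$, and $v^*$ is isolated in its fiber.
\end{lemma}

\begin{proof}
No bracket vanishes at $v^*$, so $T^S$ is defined there. For now let $v^*$ be any point at which no bracket vanishes. Put $w=T^S(v^*)$ and consider \eqref{eq_fiber} near $v^*$.

\emph{A closed subsystem.} If a long edge $\{j,j+p\}$ has a cut between $j$ and $j+s$, its equation says that $u_{j+p}$ is proportional to $u^*_{j+p}$. We use this to give each vertex $i\in\Gamma_1$ a single parameter $\delta_i$.
\begin{itemize}
\item If $i\le p$, the edge $\{i-p,i\}$ forces $v_i=v_i^*+\delta_iP$.
\item If $p<i\le\ell$, then $\ell=q+s$. The edge $\{i+q-p,i+q\}$ fixes $u_{i+q}$ up to scale, and then $\{i,i+q\}$ forces $v_i=v_i^*+\delta_i(u^*_{i+q},0)$.
\item If $i>\ell$, the equations of $\Gamma_1$ involve only $u_i$. Write $u_i=u_i^*+\delta_i(1,0)$.
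\end{itemize}
These equations, together with those of the edges of $\Gamma_1$, form a subsystem with as many equations as unknowns.

The equation of an edge $i\to j$ of $\Gamma_1$ has the form $c_1\delta_i+c_2\delta_j+c_3\delta_i\delta_j=0$. By \eqref{eq_rows}, $c_1c_2\ne0$. So $\tau_j=1/\delta_j$ is an invertible affine function of $\tau_i=1/\delta_i$. Going once around $\Gamma_1$ from the vertex $1+q$ gives a return map $\tau\mapsto f\tau+h$. The solution $v^*$ corresponds to $\tau=\infty$.

The differentials of our equations are the forms \eqref{eq_rows}. So the two terms in the Jacobian determinant of the subsystem are, up to a common nonzero factor, those of $O_0$ and $O_1$. Thus this determinant vanishes when $f=1$, and this condition is $B_1(v^*)=0$.

\emph{The return map.} We now regard $f$ and $h$ as functions of $z=Z_1^*$, with the other coordinates of $v^*$ generic. Only two or three edges depend on $z$.

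For the edge $1+q\to1$, both vertices move in the direction $P$, and the first two coordinates of $w_1$ are proportional to $u^*_{1+p-r}$. So $\tau_1=c\,\tau_{1+q}$, with $c\ne0$ independent of $z$.

For the edge $1\to1+p$, write $g_{1,1+p}v_{1+p}=x+\delta_{1+p}y$. Let $\Lambda$ be the linear form with $\Lambda(v_1)=\alpha_1$. Up to sign, $g_{1,1+r}w_{1+r}$ is $w'=\Lambda(v_1^*)x-\Lambda(x)v_1^*$. The equation of the edge becomes
\[
\det(P,x,w')\,\tau_{1+p}+\det(v_1^*,y,w')\,\tau_1+\det(P,y,w')=0.
\]
The first coefficient is nonzero and independent of $z$. The second and third have degrees $2$ and $1$ in $z$, each with leading coefficient $\Lambda(P)\det(P,y,x)\ne0$.

In case I there is also the edge $1+r+q\to1+r$. By \eqref{eq_Tg}, its equation has the form
\[
c'\beta_1'\,\tau_{1+r}=c''\beta_1\,\tau_{1+r+q}+c'''(z).
\]
Here $c',c''\ne0$ are independent of $z$, the brackets $\beta_1,\beta_1'$ have degree $1$ in $z$, and $\deg c'''\le1$.

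Composing these maps, we see that $f$ grows exactly like $z^2$, and $h$ exactly like $z$. Both are polynomials in case II, and both become polynomials after multiplication by $\beta_1'$ in case I. So the numerator of $h$ is nonzero and has smaller degree in $z$ than $B_1$. As $B_1$ is irreducible, $h\ne0$ at a general point of $\{B_1=0\}$. There the return map is a nontrivial translation, whose only fixed point is $\infty$. The solution of the subsystem is therefore isolated.

\emph{The other equations.} The Jacobian of the full system is block triangular, with the subsystem as one block. Its determinant $J^S$ has degree $3$ in $Z_1$, so it vanishes only to first order along $B_1$. The first block is singular there, so the second is invertible at a general point of $\{B_1=0\}$. The inverse function theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Dominance is Proposition \ref{prop_dom}. Restore the parameter $\epsilon$ in the degeneration of Lemma \ref{lem_fold}. The map $(\epsilon,v)\mapsto(\epsilon,T_g(v))$ is regular near $(0,v^*)$. By semicontinuity of fiber dimension, it is quasi-finite near that point.

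The hypersurface $\{J_g(v)=0\}$ passes through $(0,v^*)$. It has no component in $\{\epsilon=0\}$, since $J^S\ne0$. So it contains a nearby point with $\epsilon\ne0$, for which $T_g$ is conjugate to $T$. Hence $T$ is quasi-finite at some point of $\{J=0\}$, and a component through that point is not contracted.

By Proposition \ref{prop_irred}, no component of $\{J=0\}$ is contracted. Since $T$ is a local isomorphism off $\{J=0\}$, no hypersurface is contracted. Now apply Lemma \ref{lem_stable}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_height}]
For a dominant rational self-map of a projective variety over $\bar\Q$, the points whose height growth rate exists and is at least $\lambda_1-\varepsilon$ are Zariski dense \cite[Theorem 1.2]{MX}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_uniform}]
Shift so that $a=0$. By Dirichlet's theorem there is $1\le k\le N$ such that $kb/n$, $kc/n$ and $kd/n$ all lie at distance less than $1/28$ from an integer. Write $k/n=k'/n'$ in lowest terms. The surjection $i\mapsto k'i$ from $\Z/n\Z$ to $\Z/n'\Z$ takes the parameters to residues represented by integers of width less than $n'/14$.

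In (1), the hypothesis makes these integers distinct and truly skew. Pulling back $n'$-gons along the surjection specializes the unreduced formula for $T^m$ to the corresponding formula on $n'$-gons. By Theorem \ref{thm_main}, the latter is nonzero and has no common factor. So the same holds for the former. At most $N^2$ residues have order at most $N$, which gives the stated proportion.

In (2), the surjection is a relabeling, and Theorem \ref{thm_main} settles the truly skew case. An equal-length map has an inverse of the same kind on infinite polygons \cite[Proposition 6.1]{W}. Since $n$ is odd, $T$ takes a regular $n$-gon to a regular $n$-gon, where that inverse is defined. So $T$ is birational, and $\lambda_1(T)=1$ by \cite[Corollary 6.9]{W}.
\end{proof}

\section{Invariant distributions}

Assume now that $\gcd(p,q,n)=1$. Then $G$ is connected, and $R=\{J=0\}$ is reduced and irreducible. It is not contracted, so near a general point of $R$ the map $T$ has the form $(x,y)\mapsto(x^2,y)$, with $y\in\C^{2n-1}$. The degree of a divisor on $\cX$ is the sum of its multidegrees. Thus $\deg R=9n$, and $T^*$ multiplies degrees by $4$.

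\begin{lemma}\label{lem_divisors}
Let $(D_t)$ be a periodic sequence of effective divisors with $T^*D_t=D_{t+1}+c_tR$ for integers $c_t\le1$. Then all $D_t$ and $c_t$ are zero.
\end{lemma}

\begin{proof}
The largest degree $d$ of a $D_t$ satisfies $4d\le d+9n$. So $d\le3n$, and no $D_t$ contains $R$. Hence $R$ has multiplicity $c_t$ in $T^*D_t$. This multiplicity is even, so $c_t=0$. Then $4d\le d$.
\end{proof}

\subsection{The determinant of a periodic distribution}
A \emph{distribution} on $\cX$ is a saturated subsheaf of the tangent sheaf. Sums of distributions are understood to be saturated. Let $\cF'$ be the distribution that is generically the preimage of $\cF$ under $dT$. We call $\cF$ \emph{periodic} if it recurs under $\cF\mapsto\cF'$.

Since no hypersurface is contracted, $dT$ restricts outside codimension $2$ to a map of subbundles $\cF'\to T^*\cF$. The determinant of this map divides $J$. So its divisor is $\sigma(\cF)R$ with $\sigma(\cF)\in\{0,1\}$, and
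\begin{equation}\label{eq_det}
T^*\det\cF=\det\cF'+\sigma(\cF)R
\end{equation}
as divisor classes. Likewise, $\cF\subset\cG$ implies $\sigma(\cF)\le\sigma(\cG)$. Shifting $\cF$ does not change $\sigma(\cF)$.

\begin{lemma}\label{lem_modular}
If $\cF$ and $\cG$ are periodic, then $\sigma(\cF+\cG)+\sigma(\cF\cap\cG)=\sigma(\cF)+\sigma(\cG)$.
\end{lemma}

\begin{proof}
Let $D$ be the divisor of the determinant of $\cF/(\cF\cap\cG)\to(\cF+\cG)/\cG$. Define $D'$ in the same way from $\cF'$ and $\cG'$. These maps commute with $dT$, so $T^*D=D'+cR$, where
\[
c=\bigl(\sigma(\cF+\cG)-\sigma(\cG)\bigr)-\bigl(\sigma(\cF)-\sigma(\cF\cap\cG)\bigr)\le1.
\]
Iterate and apply Lemma \ref{lem_divisors}.
\end{proof}

\begin{lemma}\label{lem_trivial_det}
Every periodic distribution of rank less than $2n$ is contained in a shift-invariant distribution $\cG$ of rank less than $2n$ that has trivial determinant and is tangent to $R$.
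\end{lemma}

\begin{proof}
First let $\cG$ be periodic and shift-invariant. The determinants of its successive pullbacks have multidegrees $(l_t,\dots,l_t)$. By \eqref{eq_det}, $l_{t+1}=4l_t-9\sigma_t$ with $\sigma_t\in\{0,1\}$. Considering the largest and smallest $l_t$ gives $0\le l_t\le3$. The only periodic solutions are then the constant ones, $(l,\sigma)=(0,0)$ and $(3,1)$. In the second case the quotient of the tangent sheaf by $\cG$ has trivial determinant. This yields a nonzero regular differential form on $\cX$ whose degree is the corank of $\cG$. So the corank is $0$.

Now let $\cF$ be periodic of rank less than $2n$. If $\sigma(\cF)=1$, then by Lemma \ref{lem_modular} the intersection of the shifts of $\cF$ has $\sigma=1$. We have just seen that this is impossible. So $\sigma(\cF)=0$, and by Lemma \ref{lem_modular} the sum $\cG$ of the shifts of $\cF$ has $\sigma=0$. Hence $\cG$ has rank less than $2n$ and trivial determinant.

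Finally, $\cG=\mathcal H'$ for some $\mathcal H$ with $\sigma(\mathcal H)=0$. Near a general point of $R$, the sections of $\mathcal H$ therefore lift to regular vector fields generating $\cG$. A regular lift under $(x,y)\mapsto(x^2,y)$ is tangent to $\{x=0\}$.
\end{proof}

\subsection{Sliding along the graph}
We use the following theorem of Wilson \cite{Wil}. Take a simple $2$-connected graph with more than $7$ vertices that is not a cycle, and fix a vertex $h$. Then every even permutation of the other vertices is the product of the transpositions of the successive edges of some closed walk from $h$. This applies to $G$, since a finite connected vertex-transitive graph has no cut vertex.

\begin{lemma}\label{lem_slide}
A distribution $\cG$ of rank $k<2n$ that has trivial determinant and is tangent to $R$ satisfies $k\le8$.
\end{lemma}

\begin{proof}
The determinant of $\cG$ gives a nonzero regular $k$-vector field $\xi$ on $\cX$. For an edge $\{i,j\}$ of $G$, let $\Delta_{ij}=\{v_i=v_j\}$. Every term of $J$ in Lemma \ref{lem_jac} has two brackets vanishing on $\Delta_{ij}$: the corner bracket at the head, and the bracket of the partner edge. So $\Delta_{ij}$, which has codimension $2$, is a component of the singular locus of $R$.

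Contracting $\xi$ with a local $(k-1)$-form gives a vector field tangent to $R$, whose flow must preserve $\Delta_{ij}$. Hence along $\Delta_{ij}$ the field $\xi$ lies in the $k$-th exterior power of the tangent bundle of $\Delta_{ij}$.

Write $\xi=\sum_\tau\xi_\tau$, where $\tau\in\{0,1,2\}^{\Z/n\Z}$ and $\xi_\tau\in\bigotimes_iH^0(\PP^2,\bigwedge^{\tau_i}T_{\PP^2})$. If $\tau_j=0$, then $\xi_\tau$ is independent of $v_j$. Tangency to $\Delta_{ij}$ has three consequences.
\begin{enumerate}
\item If $\tau_i+\tau_j\ge3$, then $\xi_\tau$ vanishes on $\Delta_{ij}$.
\item If $\tau_i=\tau_j=1$, then $\xi_\tau$ vanishes on $\Delta_{ij}$ provided that the component with $(1,1)$ replaced by $(2,0)$ is zero.
\item If $\tau_j=0$, then exchanging the factors $i$ and $j$ of $\cX$ carries $\xi_\tau$ to the component with $\tau_i$ and $\tau_j$ exchanged.
\end{enumerate}

Choose $\xi_\tau\ne0$ so that the support of $\tau$ has the least possible size $m$. By (1) and (2), $\xi_\tau$ vanishes on $\Delta_{ij}$ for every edge within the support. A nonzero vector field on $\PP^2$ cannot vanish at four general points. So if $m=n$, then no $\tau_i$ equals $1$, and $k=2n$. This is excluded, so $\tau_h=0$ for some $h$.

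By (3) and Wilson's theorem, every even permutation fixing $h$ carries $\xi_\tau$ to the correspondingly permuted component of $\xi$. Any two vertices of the support can be made adjacent in this way. So $\xi_\tau$ vanishes on $\{v_i=v_j\}$ for all distinct $i,j$ in the support. If some $\tau_i=1$, it follows that $m\le4$, and so $k\le7$.

Otherwise $k=2m$, and $\xi_\tau$ is a form that is cubic in each of $m$ points and vanishes when two of them coincide. No cubic passes through ten general points, so $m\le10$. Every permutation of the support therefore extends to an even permutation fixing $h$, and the form is symmetric. It thus defines a nonzero polynomial of degree $m$ on $\operatorname{Sym}^3\C^3$ that vanishes at every sum of $m-1$ cubes. A general ternary cubic is a sum of four cubes, so $m\le4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_no_fib}]
Suppose an iterate of $\bar T$ preserves a distribution of rank $k$ on $\mathcal C_n$, where $0<k<2n-8$. Its preimage on $\cX$ is periodic of rank $k+8$, with $8<k+8<2n$. This contradicts Lemmas \ref{lem_trivial_det} and \ref{lem_slide}. Fibrations and foliations are covered by taking their tangent distributions.

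Next suppose an iterate of $\bar T$ preserves a nonzero rational volume form. Birationally $\cX=\mathcal C_n\times\PGL_3$, and $T$ acts on the fibers by translations. Multiplying by the bi-invariant volume form of $\PGL_3$ gives a rational volume form $\Theta$ on $\cX$ that is preserved by an iterate of $T$.

Let $D_t$ be the polar divisor of $(T^t)^*\Theta$. For any rational volume form $\Theta'$ we have $\operatorname{div}T^*\Theta'=T^*\operatorname{div}\Theta'+R$. The pullbacks of its zero and polar divisors share no component, since no hypersurface is contracted. Hence $T^*D_t=D_{t+1}+c_tR$ with $c_t\in\{0,1\}$. By Lemma \ref{lem_divisors}, $\Theta$ has no poles, which is impossible on $\cX$.

Finally, the image of a nonzero invariant Poisson tensor is a nonzero invariant distribution, so it has full rank. The top exterior power of the tensor is then dual to an invariant volume form, and we have just excluded this.
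\end{proof}

\end{document}
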